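\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Acon}{A_{\mathrm{con}}}
\newcommand{\kb}{\overline{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\orb}[1]{\langle #1\rangle}
\newcommand{\ncs}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
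\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Jdim}{Jdim}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}
\title{On the Brown--Wemyss realization conjecture over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Brown and Wemyss conjectured that a local completed Jacobi algebra of growth dimension at most one is the contraction algebra of a crepant threefold contraction. Bi recently finished the proof over the complex numbers. We prove the conjecture over every field, in every characteristic, and for all cyclically invariant series, which in positive characteristic are more general than cyclic potentials. The contraction is defined over the given field, and any growth slower than cubic suffices. We adjoin a vertex to the quiver and correct the superpotential by cycles through that vertex until its critical locus on a moduli space of representations is a threefold. This treats lengths two to six together and needs no computer calculation.
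\end{abstract}
\begingroup\small\tableofcontents\endgroup

\section{Introduction}

The contraction algebra of a contractible rational curve in a smooth threefold controls the noncommutative deformations of that curve \cite{DW}. Over $\mathbb C$ it is the Jacobi algebra of a potential, and its radical quotients grow at most linearly. Brown and Wemyss conjectured that these two properties characterize contraction algebras \cite[Conjecture~1.11]{BW1}. They settled Types A and D, and Bi settled Type E \cite[Theorem~1.3]{Bi}. In this paper we remove the hypothesis on the ground field.

Let $k$ be a field of characteristic $p\ge0$, and let $\mathfrak m$ be the augmentation ideal of $k\ncs{x_1,\dots,x_d}$. A \emph{superpotential} is a series $\Phi\in\mathfrak m$ that is invariant under cyclic rotation of words. We write $\Phi=\sum_i\Phi_{x_i}x_i$ and set
\[
 \Jac(\Phi)=k\ncs{x_1,\dots,x_d}\big/\overline{(\Phi_{x_1},\dots,\Phi_{x_d})}.
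\]
A cyclic potential $\varphi$ gives the superpotential $d\varphi=\sum_i(\partial_{x_i}\varphi)x_i$, and $\Jac(d\varphi)$ is its usual Jacobi algebra. If $p=0$, every superpotential arises in this way. If $p>0$, there are others, such as $x^p$. For an algebra $A$ with radical $J$, the growth dimension $\Jdim A$ is the infimum of the $r\ge0$ with $\dim_kA/J^n=O(n^r)$. We say that $A$ has \emph{at least cubic growth} if $\dim_kA/J^n\ge cn^3$ for some $c>0$ and all $n$.

\begin{definition}\label{def:geo}
A complete local $k$-algebra $A$ is \emph{geometric over $k$} if there are a complete local normal $k$-algebra $R$, of dimension three and with residue field $k$, and a projective birational crepant morphism $\pi:X\to\Spec R$ such that:
\begin{enumerate}[label=(\roman*),nosep]
\item the reduced closed fiber is $\mathbb P^1_k$;
\item for some $t\in R$, after completed extension of scalars to $\kb$, the scheme $X$ is regular and $R/(t)$ is a rational double point;
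\item $A\cong\Acon(\pi)$ as complete algebras.
\end{enumerate}
Here $\Acon(\pi)=\End_X(\cP)/(e_0)$, where $\cP=\cO_X\oplus\cN$ is Van den Bergh's basic globally generated tilting bundle \cite[Section~3.5]{VdB} and $e_0$ is the projector onto $\cO_X$. The rank $\ell$ of $\cN$ is the \emph{length} of $\pi$.
\end{definition}

Condition (ii) says that the source is smooth and the target is cDV. For $k=\mathbb C$ this is the notion used in \cite{Bi}.

\begin{theorem}[Geometric realization over any field]\label{thm:main}
Let $k$ be any field, let $\Phi\in\mathfrak m^2$ be a superpotential in finitely many variables, and put $A=\Jac(\Phi)$. Exactly one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $A$ is geometric over $k$. Either $A$ is finite-dimensional and the contraction is flopping, or $\Jdim A=1$ and the contraction is divisor-to-curve.
\item $A$ has at least cubic growth.
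\end{enumerate}
In particular, $\Jdim A<3$ implies that $A$ is geometric over $k$.
\end{theorem}

The bound three is optimal, because $\Jac(d(xyz-xzy))=k[[x,y,z]]$. The theorem includes finite fields, imperfect fields, and the characteristics $2$, $3$ and $5$, in which a rational double point need not be determined by its Dynkin diagram.

Which alternative holds can be read from the terms of length at most six. Write $\orb w$ for the sum of the distinct rotations of a word $w$, and $O_n$ for terms of length at least $n$. After the quadratic part is split off, one variable or none gives length one, and three or more variables give alternative (b). In two variables the outcome depends first on the cubic part $\Phi_3$. When $\Phi_3=x^3$, let $\alpha,\beta,\gamma$ be the coefficients of $\orb{(xy)^2}$, $\orb{xy^3}$, $y^4$. Let $\kappa,\kappa',\kappa''$ be those of $\orb{xyxy^2}$, $\orb{(xy^2)^2}$, $\orb{(xy)^3}$. The conditions in the second column below refer to the coordinates of Proposition~\ref{prop:normal}, and the last column names the diagram used in the construction.

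\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Cubic and quartic terms}&\textbf{Further condition}&\textbf{Outcome}\\
\midrule
$\Phi_3$ is not a multiple of a cube&&length $2$, $D_4$\\
$\Phi_3=x^3$, $\beta^2\ne\alpha\gamma$&$p\ne2$ or $(\alpha,\gamma)\ne(0,0)$&length $3$, $E_6$\\
&$p=2$ and $\alpha=\gamma=0$&length $3$, $E_7$\\
$\Phi_3=x^3$, $\beta=\gamma=0$, $\alpha\ne0$&$y^5$ occurs&length $5$, $E_8$\\
$\Phi_3=x^3$, $\beta^2=\alpha\gamma$, $\gamma\ne0$&$\kappa\ne0$&length $4$, $E_7$\\
&$\kappa=0$, $\kappa'\kappa''\ne0$&length $6$, $E_8$\\
All other cases&&at least cubic growth\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:normal} puts the low-order terms of $\Phi$ into one of six shapes and leaves the tail arbitrary. Each shape determines a partial resolution $Y$ of a rational double point, which is studied in Section~\ref{sec:surface}. Section~\ref{sec:real} contains the main construction. We extend $\Phi$ to a quiver with a second vertex $0$, so that its critical locus on the representations of dimension $(1,\ell)$ degenerates to $Y\times\mathbb A^1$. At each order, the obstruction to flatness of this degeneration is a closed one-form. The Cartier operator shows that this form is a combination of forms $g^{e-1}dg$ with $g$ a global function. It can therefore be cancelled by cycles through $0$, and such cycles do not change the quotient by $e_0$. Section~\ref{sec:growth} proves the growth bounds, and Section~\ref{sec:proof} assembles the proof.

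\subsection*{Relation to earlier work}
\addcontentsline{toc}{subsection}{Relation to earlier work}

The closest results are \cite{BW1,Bi} and the classification of flops by Brown and Wemyss \cite{BW2}. All three work over an algebraically closed field of characteristic zero. Over $\mathbb C$, Theorem~\ref{thm:main} follows from \cite{BW1,Bi} and the growth bounds of Iyudu and Shkarin \cite{IS}, and our case division reduces to theirs. The proof in \cite{Bi} integrates flows, uses Puiseux expansions on the Katz--Morrison deformation spaces, and relies on calculations over $\mathbb Q$. These steps are unavailable in characteristic $p$. Taking $p$ large does not by itself restore them, since a formal tail has terms of every degree. We replace them by the construction of Section~\ref{sec:real}, and we use none of the earlier realization theorems.

Several ingredients come from elsewhere. Sums of one-variable series in three linear forms appear in \cite{Bi}, following Karmazyn's presentations of the universal flopping algebras \cite{Kar1}. The multiplier $t$ below is modeled on the superpotentials of \cite{CKV}, and the description of a contraction by quiver moduli on \cite{Kar2}. Lemmas~\ref{lem:three} and~\ref{lem:transfer} adapt the rewriting argument and the partial morsification of \cite{Bi}. The use of a four-cycle in Proposition~\ref{prop:excl} replaces the Gr\"obner basis calculation of that paper.

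Like \cite{Bi}, we treat contractions of a single curve; the version of the conjecture for several curves is not addressed. We also do not classify the algebras up to isomorphism, or claim that every contraction algebra in characteristic $p$ comes from a superpotential.

\section{Superpotentials and normal forms}\label{sec:normal}

\subsection{Superpotentials as one-forms}

Let $Q$ be a finite quiver. We work in its completed path algebra and compose paths like functions. We identify a series of cycles $\Phi=\sum_c\Phi_c\,c$, where $c$ runs over the arrows, with the one-form $\sum_c\Phi_c\,dc$. Any expression $u\,dv$ is brought to this shape by the Leibniz rule and the rule $u\,(dc)\,u'=u'u\,dc$. The assignment $u\,dv\mapsto[u,v]$ respects both rules. The series $\Phi$ is invariant under rotation, that is, a superpotential, exactly when
\begin{equation}\label{eq:syz}
 \sum_c[\Phi_c,c]=0 .
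\end{equation}
We call the $\Phi_c$ the derivatives of $\Phi$ and define $\Jac(\Phi)$ as before. Criterion \eqref{eq:syz} has the following consequences in every characteristic.
\begin{enumerate}[label=(S\arabic*),nosep]
\item If $f$ is a series of cycles at one vertex, then $f^{e-1}df$ is a superpotential. If $w=v^e$ and the word $v$ is not a proper power, then $\orb w=v^{e-1}dv$. These elements form a topological basis of the superpotentials.
\item Substituting series for the arrows in the one-form $\Phi$ gives a superpotential. So does substituting matrices with noncommuting entries and taking the trace.
\end{enumerate}
Coordinate changes always act on $\Phi$ as a one-form. By the chain rule they preserve $\Jac(\Phi)$ up to isomorphism. We also need the following form of the splitting lemma of \cite{DWZ,BW1}.

\begin{lemma}\label{lem:split}
Let $\Phi\in\mathfrak m^2$, and divide the arrows into two sets $Q'$ and $Q''$. Suppose that the quadratic part of $\Phi$ involves only $Q''$ and is nondegenerate there. Then $\Jac(\Phi)\cong\Jac(\Phi')$ for a superpotential $\Phi'\in\mathfrak m^3$ on $Q'$, whose cubic part consists of the cubic terms of $\Phi$ supported on $Q'$.
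\end{lemma}
\begin{proof}
Solve the equations $\Phi_c=0$, $c\in Q''$, by iteration. This expresses the arrows of $Q''$ as series of order at least two in those of $Q'$. Let $\Phi'$ be the result of substituting these series. The terms $\Phi_c\,dc$ with $c\in Q''$ vanish, so for $c\in Q'$ the derivative $\Phi'_c$ is the image of $\Phi_c$.
\end{proof}

\subsection{Marked superpotentials}

Give $x$ degree one and $y$ degree two, and let $P_n(x,y)$ be the sum of all words of degree $n$. Thus $P_0=1$, $P_1=x$, and
\begin{equation}\label{eq:P}
 P_n=xP_{n-1}+yP_{n-2}=P_{n-1}x+P_{n-2}y .
\end{equation}
A \emph{simple block of size $m$} is a superpotential $x^{m+1}u(x)$ in one letter, where $u$ is a series with $u(0)\ne0$. A \emph{double block of size $m$} is a nonzero multiple of $P_{m+1}=P_m\,dx+P_{m-1}\,dy$. We use six lists of blocks $\Sigma_1,\dots,\Sigma_r$, of sizes $m_1,\dots,m_r$. The last block is simple of size $\ell-1$ and is called \emph{outer}. The others are \emph{inner}, and $m$ denotes the largest size.
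\begin{equation}\label{eq:table}
\begin{array}{cclcc}
\toprule
\Delta&\ell&\text{inner blocks}&m_r&m\\
\midrule
D_4&2&\text{simple, sizes }2,2,2&1&2\\
E_6&3&\text{simple, sizes }3,3&2&3\\
E_7&3&\text{double, size }6&2&6\\
E_7&4&\text{simple, sizes }2,4&3&4\\
E_8&5&\text{double, size }5&4&5\\
E_8&6&\text{simple, sizes }2,3&5&5\\
\bottomrule
\end{array}
\end{equation}

\begin{definition}\label{def:marked}
Fix a row of \eqref{eq:table}. Let $\Sigma_j$ have the letter $x_j$, and also $y_j$ if it is double. Let $t$ be a further letter, and put
\[
 \wt x_j=2,\qquad \wt y_j=4,\qquad \wt t=2m+1,\qquad N=2m+3 .
\]
A \emph{marked superpotential} is one of the form
\[
 \Sigma_1+\dots+\Sigma_r+d\bigl(t(x_1+\dots+x_r)\bigr)+\Psi,
\]
where all words of $\Psi$ have weight greater than $N$. We also call a superpotential over $k$ marked if it has this form in linear coordinates over a finite Galois extension, and the Galois group permutes the inner blocks and fixes $x_r$ and $t$.
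\end{definition}

\begin{lemma}\label{lem:marked}
Take the blocks of a row of \eqref{eq:table}, omitting the outer block for $D_4$. Impose $\sum x_j=0$, which leaves two variables, and add a superpotential whose words have degree at least $m+2$. The resulting Jacobi algebra is that of a marked superpotential.
\end{lemma}
\begin{proof}
Lift the added terms to a superpotential $\Psi$ in the letters of the blocks. Its words have weight at least $2m+4$. If $\ell\ge3$, apply Lemma~\ref{lem:split} to the variables $t$ and $\sum x_j$; the derivative with respect to $t$ is $\sum x_j$. For $D_4$, take $\Sigma_4=x_4^2$ and add $t^2$ to $\Psi$. Then $x_4^2+d(tx_4)+t^2=(x_4+t)^2$ splits off, and we conclude in the same way.
\end{proof}

\subsection{The two-variable case division}

We say that a word \emph{contains} $x^2$ or $y^3$ if one of its rotations has that factor.

\begin{lemma}\label{lem:remove}
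Let $\Phi=x^3+O_4$ and $4\le n\le6$. Let $w\ne x^n$ be a word of length $n$ containing $x^2$. The coefficient of $\orb w$ can be given any value without changing the isomorphism class of $\Jac(\Phi)$ or any other coefficient of length at most $n$. If $\Phi_4\in kx^4+k^\times y^4$ and $n\ge5$, the same holds for the words $w\ne y^n$ containing $y^3$.
\end{lemma}
\begin{proof}
Suppose that $w=x^2h$ is not a proper power. The substitution $x\mapsto x+ch$ changes $\Phi$ by $c\,d(x^2h)+O_{n+1}=c\orb w+O_{n+1}$. For $w=y^3h$, use $y\mapsto y+ch$. The only proper power left to consider is $(x^2y)^2$. For this word, put $g=\Phi_xy$ and add $c\,g\,dg=c\orb{(x^2y)^2}+O_7$ to $\Phi$. If $I$ is the closed derivative ideal of $\Phi$, the derivatives of $g\,dg$ lie in the closure of $I\mathfrak m$. By Nakayama's lemma, $I$ is unchanged.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $\Phi\in\mathfrak m^3\subset k\ncs{x,y}$ be a superpotential. Then $\Jac(\Phi)$ is isomorphic either to the Jacobi algebra of a marked superpotential over $k$, or to that of a superpotential in $x,y$ of one of the following kinds:
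\begin{enumerate}[label=\textup{(X\arabic*)},nosep]
\item all words have length at least four;
\item all words have weight at least six for $\wt(x,y)=(2,1)$;
\item every word with at most two letters $x$ has length at least five;
\item $U(x)+V(y)+\kappa''\orb{(xy)^3}+O_7$;
\item $U(x)+V(y)+\kappa'\orb{(xy^2)^2}+O_7$.
\end{enumerate}
Here $U\in x^3k[[x]]$ and $V\in y^4k[[y]]$.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:marked} in each case that is not listed. Three pairwise independent linear forms can be rescaled to have sum zero. If their lines are permuted by a Galois group, the rescaling can be made equivariant, because the space of linear relations is a Galois-stable line. If $\Phi_3=0$, we are in (X1). Otherwise $\Phi_3$ is a point of the projective space with basis $x^3,\orb{x^2y},\orb{xy^2},y^3$, in which the cubes of linear forms make up a twisted cubic.

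\smallskip\noindent\textbf{The cubic part is not a cube.}
Projection from $\Phi_3$ maps the twisted cubic birationally onto a plane cubic with one singular point. Some $k$-rational line meets this plane cubic in three distinct smooth points. This is clear if $k$ is infinite. If $|k|=q$, then $q^2$ rational lines avoid the singular point, and those which are not transversal are tangent at one of at most $q+1<q^2$ smooth rational points. Such a line gives a Galois-stable expression $\Phi_3=c_1L_1^3+c_2L_2^3+c_3L_3^3$ over a separable extension. The $L_i$ are pairwise independent, and no $c_i$ vanishes, since the three points have distinct images. This is the row $D_4$.

\smallskip
If $\Phi_3$ lies on the twisted cubic, we may assume $\Phi_3=x^3$. Modulo words containing $x^2$,
\[
 \Phi_4\equiv\gamma y^4+\beta\orb{xy^3}+\alpha\orb{(xy)^2},\qquad
 (y+\lambda x)^4\equiv y^4+\lambda\orb{xy^3}+\lambda^2\orb{(xy)^2}.
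\]
If $\alpha=\beta=\gamma=0$, Lemma~\ref{lem:remove} leads to (X3). Otherwise we compare the point $(\gamma:\beta:\alpha)$ with the conic formed by the points $(1:\lambda:\lambda^2)$ and $(0:0:1)$. In the cases below, $U(x)$ denotes a series with leading term $x^3$.

\smallskip\noindent\textbf{The point is off the conic.}
Projection from it is a double cover of $\mathbb P^1$ by the conic. The cover is separable unless $p=2$ and $\alpha=\gamma=0$. In the separable case it has two branch points, or one if $p=2$. Hence, even for finite $k$, some rational fiber is reduced and avoids $(0:0:1)$. Lemma~\ref{lem:remove} then gives
\[
 \Phi=U(x)+c_1(y+\lambda_1x)^4+c_2(y+\lambda_2x)^4+O_5,\qquad c_1c_2\ne0,\quad\lambda_1\ne\lambda_2 .
\]
This is the row $E_6$, with outer block $U$.

In the inseparable case, give $x,y$ degrees $1,2$. Use Lemma~\ref{lem:remove} for $n=4,5,6$ to make $\Phi$ agree with $\beta P_7(x,y)$ on the mixed words containing $x^2$. The only other mixed words of length at least four and degree at most seven are the rotations of $(xy)^2$ and $xy^3$, where the two series agree already. Thus $\Phi-\beta P_7(x,y)-U(x)$ has degree at least eight. This is the row $E_7$ with $\ell=3$.

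\smallskip\noindent\textbf{The point is $(0:0:1)$.}
Rescale $x$ and $\Phi$ so that $\alpha=1$, and make the coefficient of $\orb{x^2y^2}$ equal to one. Give $y,x$ degrees $1,2$. The words of degree at most six that can occur are $y^5$ and the rotations of $x^3$, $x^2y^2$, $(xy)^2$, $xy^4$, $y^6$. If $y^5$ does not occur, we are in (X2). If it does, a shear $y\mapsto y+\lambda x$ makes the coefficient of $\orb{xy^4}$ equal to one and changes nothing else in degree at most six. Then $\Phi$ agrees with $P_6(y,x)+V(y)$ up to degree six, where $V$ has order five. This is the row $E_8$ with $\ell=5$.

\smallskip\noindent\textbf{The point is $(1:\lambda:\lambda^2)$.}
Take $y+\lambda x$ as the new $y$, and arrange $\Phi_4\in kx^4+k^\times y^4$. Up to rotation, the words of length five or six containing neither $x^2$ nor $y^3$ are $xyxy^2$, $(xy^2)^2$ and $(xy)^3$. Lemma~\ref{lem:remove} gives
\[
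 \Phi=U(x)+V(y)+\kappa(x+y)^5+O_6,
\]
with $V$ of order four. If $\kappa\ne0$, this is the row $E_7$ with $\ell=4$ and outer block $V$. Suppose $\kappa=0$, and let $\kappa',\kappa''$ be the coefficients of $\orb{(xy^2)^2}$ and $\orb{(xy)^3}$. If $\kappa'\kappa''=0$, the same lemma leads to (X4) or (X5). Otherwise solve $c\nu^2=\kappa'$ and $c\nu^3=\kappa''$ to obtain
\[
 \Phi=U(x)+V(y)+c(y+\nu x)^6+O_7 .
\]
This is the row $E_8$ with $\ell=6$.
\end{proof}

\section{Surfaces attached to the marked diagrams}\label{sec:surface}

In this section $k$ is algebraically closed. Fix a row of \eqref{eq:table}. Let $\delta$ be the minimal imaginary root of the extended diagram of $\Delta$, and let $0$ be the extending vertex. Inspection of the diagrams gives a vertex, which we label $1$, with $\delta_1=\ell$ and the following properties.
\begin{itemize}[nosep]
\item Deleting $1$ from $\Delta$ leaves one chain of $m_j-1$ vertices for each block.
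\item The vertex $1$ is joined to the first vertex of a simple chain and to the second vertex of a double chain. At the last vertex of an inner chain, $\delta$ equals $\ell/m_j$ or $2\ell/m_j$ respectively.
\item The vertex $0$ is joined to the last vertex of the outer chain, where $\delta$ equals two. If $\ell=2$, this chain is empty and $0$ is joined to $1$.
\end{itemize}

\subsection{The partial resolution and its endomorphism algebra}

Let $R_\Delta=k[x,y,z]/(f_\Delta)$, where $f_\Delta$ is
\[
 z^2+xy(x+y),\qquad z^2+x^3+y^2z,\qquad z^2+x^3+xy^3,\qquad z^2+x^3+y^5
\]
for $D_4,E_6,E_7,E_8$. In every characteristic this is a rational double point of type $\Delta$ \cite{Art}. We grade it so that the generator of its canonical module has weight two. Its minimal resolution $\widetilde Y$ has exceptional curves $C_i$, and carries Van den Bergh's tilting bundle $\bigoplus_i\cN_i$. Here $\cN_0=\cO$, and $\cN_i$ is globally generated of rank $\delta_i$, has degree one on $C_i$ and zero on the other curves, and is an extension of its determinant by a trivial bundle. The simple module $S_i$ corresponds to $\cO_{C_i}(-1)$ for $i\ne0$ \cite[Section~3.5]{VdB}. The construction by universal extensions can be performed $\mathbb G_m$-equivariantly. The following is the usual McKay correspondence; we recall why it is independent of $p$.

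\begin{lemma}\label{lem:mckay}
The algebra $\End(\bigoplus_i\cN_i)$ is the preprojective algebra $\Pi$ of the extended diagram.
\end{lemma}
\begin{proof}
The canonical bundle of $\widetilde Y$ is trivial. By Serre duality and Riemann--Roch, $\Ext^1(S_i,S_j)$ is one-dimensional for adjacent vertices and zero otherwise, while $\Ext^2(S_i,S_j)$ is one-dimensional for $i=j$ and zero otherwise. The pairing of the two $\Ext^1$ groups along an edge is perfect. The algebra is therefore presented by the doubled diagram with one relation at each vertex, and the quadratic part of this relation involves every two-cycle there. The relations have weight two, and so do the two-cycles. Since the diagram is a tree, we can twist the linearizations so that each arrow has weight one. The relations are then quadratic. On a tree, their nonzero coefficients can be given any nonzero values by rescaling.
\end{proof}

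Let $Y$ be obtained from $\widetilde Y$ by contracting all exceptional curves except $C_1$. It is normal, its canonical sheaf is trivial, and its singularities have the form $uv=w^{m_j}$. The bundle $\cN_1$ descends to a globally generated bundle $\cN$ on $Y$ with ample determinant $\cL$. For $\cP=\cO\oplus\cN$ and $e=e_0+e_1$ we have
\[
 \End_Y(\cP)=e\Pi e,\qquad H^1(Y,\mathcal End\,\cP)=0 .
\]
The extension defining $\cN$ shows that $\bigwedge^\ell H^0(\cN)\to H^0(\cL)$ is onto. The ring $\bigoplus_qH^0(\cL^q)$ is generated in degree one \cite[Section~7]{Lip}. From now on we write $\xi=x_r$ for the outer letter.

\begin{lemma}\label{lem:corner}
The algebra $e\Pi e$ is isomorphic to the algebra $B$ with vertices $0,1$, loops $x_j,y_j$ at $1$, arrows $a:0\to1$ and $b:1\to0$, and relations
\[
 \textstyle\sum_jx_j=0,\qquad \xi^{\ell-1}=ab,\qquad \xi a=0,\qquad b\xi=0,\qquad ba=0,
\]
together with $x_j^{m_j}=0$ for each simple inner block and $P_{m_j}(x_j,y_j)=P_{m_j-1}(x_j,y_j)=0$ for each double block.
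\end{lemma}
\begin{proof}
Consider a double chain of size $n$, and let $f$ be the arrow from $1$ to its second vertex. At that vertex let $\gamma=ff^*$, and let $\alpha$ and $\beta$ be the two-cycles towards the first and third vertices. We normalize the relations of $\Pi$ so that $\beta=\alpha+\gamma$, the two-cycles at $1$ have sum zero, and the two-cycles at any other vertex of valence two are equal. Then $\alpha^2=0$ and $\beta^{n-2}=0$.

Send $x_j$ to the two-cycle from $1$ into the $j$-th chain, $y_j$ to $f^*\alpha f$, and $a,b$ to the shortest paths. Expanding with $\alpha^2=0$ gives $P_{i+1}=f^*\beta^if$, so the relations of a double block hold. The other relations follow by moving two-cycles along the chains. In the preprojective algebra of a chain, the paths between an end vertex and any given vertex span a line, and the cycles at the second vertex are spanned by $1$ and $\alpha$. Induction on length now shows that $B\to e\Pi e$ is onto.

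For injectivity it is enough to extend every $B$-module $M_0\oplus M_1$ to a $\Pi$-module. At the $q$-th vertex of the outer chain put
\[
 V_q=\{(\xi^qv+au,\ bv):v\in M_1,\ u\in M_0\}\subset M_1\oplus M_0 .
\]
The map $V_q\to V_{q+1}$ is $(s,s')\mapsto(\xi s,s')$, and the map back is $(s,s')\mapsto(s,0)$. At the end next to $1$ use $v\mapsto(\xi v,bv)$ and $(s,s')\mapsto s$. At the end next to $0$ use $u\mapsto(au,0)$ and $(s,s')\mapsto s'$. Both two-cycles at each $V_q$ equal $(s,s')\mapsto(\xi s,0)$, and the two-cycle at $0$ vanishes. The same formulas with $M_0=0$ attach a chain to any nilpotent operator, which deals with the simple inner blocks.

For a double block with letters $x,y$, define on $M_1\oplus M_1$
\[
 f(v)=(v,0),\qquad f^*(v,v')=xv+yv',\qquad\alpha(v,v')=(0,v).
\]
Then $\alpha+ff^*$ is the companion matrix $C$, and \eqref{eq:P} gives
\begin{equation}\label{eq:C}
 C=\begin{pmatrix}x&y\\1&0\end{pmatrix},\qquad
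 C^i=\begin{pmatrix}P_i&P_{i-1}y\\P_{i-1}&P_{i-2}y\end{pmatrix}.
\end{equation}
From $P_n=P_{n-1}=0$ and \eqref{eq:P} we get $P_{n-2}y=yP_{n-2}=yP_{n-3}y=0$. Hence $f^*C^{n-2}=f^*\alpha C^{n-2}=0$. So $C^{n-2}$ vanishes on the quotient of $M_1\oplus M_1$ by $\ker f^*\cap\ker f^*\alpha$. Place this quotient at the second vertex, and attach the two remaining chains to the nilpotent operators $\alpha$ and $C$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $M$ be the fiber of $\cP$ at a smooth point of $Y$, regarded as a $B$-module.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For a simple inner block, $x_j$ makes $M_1$ a free $k[T]/(T^{m_j})$-module. For a double block, the same holds for $C$ on $M_1\oplus M_1$.
\item The map $a$ is injective, and $\xi$ makes $M_1/aM_0$ a free $k[T]/(T^{\ell-1})$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
The point lifts to a point of $\widetilde Y$ off the contracted curves. The corresponding $\Pi$-module $\widetilde M$ therefore has no $S_i$ in its top or socle when $i$ belongs to a chain. So it has no nonzero submodule or quotient supported on the chains. Let $i$ be the last vertex of a chain, let $g$ be the shortest path from $1$ to $i$, and let $g^*$ be its reverse.

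For an inner chain, every path from $\{0,1\}$ to $i$ lies in $g\Pi$, and dually. Hence $g$ is surjective and $g^*$ is injective on $\widetilde M$, and $g^*g$ has rank $\delta_i$. This cycle is $x_j^{m_j-1}$ for a simple block, and is the entry $P_{m_j-2}$ of $C^{m_j-1}$ for a double block. A $k[T]/(T^{n})$-module of dimension $D$ on which $T^{n-1}$ has rank at least $D/n$ is free. This proves (i).

Since $\cP$ is globally generated, $M$ is generated by the line $M_0$, so $a$ is injective. This finishes the case $\ell=2$. Otherwise take the outer chain, and let $h:0\to i$ be the arrow. Now $\widetilde M_i=gM_1+hM_0$, and $(g^*,h^*)$ is injective on $\widetilde M_i$. The identity $ah^*=g^*hh^*=\xi g^*$ shows that $g^*$ alone is injective. Thus $\xi^{\ell-2}M_1+aM_0=g^*\widetilde M_i$ has dimension two, and $\xi^{\ell-2}$ is nonzero on the $(\ell-1)$-dimensional space $M_1/aM_0$.
\end{proof}

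\subsection{One-forms on the smooth locus}

Put $X_0=Y\times\mathbb A^1$, and let $U$ be its smooth locus. By normality, $H^0(U,\cO)=R_\Delta[t]$. Call a one-form a \emph{power form} if, Zariski locally, it is a linear combination of forms $g^{e-1}dg$ with $g$ regular and $e\ge1$.

\begin{lemma}\label{lem:power}
Every power form $\eta$ on $U$ is a linear combination of forms $g^{e-1}dg$ with $g$ in the graded maximal ideal of $R_\Delta[t]$.
\end{lemma}
\begin{proof}
A constant term in $g$ is removed by the binomial formula, so it suffices to find global functions $g$. If $p=0$, then $\eta$ has local primitives which differ by constants. They can be glued because $U$ is irreducible.

Let $p>0$. We first show that Frobenius is injective on $H^1(U,\cO)=H^1(Y^{\mathrm{sm}},\cO)[t]$. Since $H^1(Y,\cO)=0$, the group $H^1(Y^{\mathrm{sm}},\cO)$ embeds in the sum of the local cohomology groups $H^2_q(\cO_Y)$ at the singular points $q$. The singularities $uv=w^n$ are toric, hence Frobenius split, so Frobenius is injective on these groups. The exact sequence
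\[
 0\longrightarrow\cO\xrightarrow{\ g\mapsto g^p\ }\cO\longrightarrow d\cO\longrightarrow0
\]
now shows that a locally exact form on $U$ is exact.

The Cartier operator $\mathsf C$ on closed one-forms is $p^{-1}$-linear, and its kernel consists of the locally exact forms \cite[Section~1.3]{BK}. It sends $g^{e-1}dg$ to $g^{e/p-1}dg$ if $p\mid e$, and to zero otherwise. So $\mathsf C\eta$ is a power form, and $\mathsf C^n\eta=0$ for some $n$. By induction on $n$ we have $\mathsf C\eta=\sum c_ig_i^{e_i-1}dg_i$ with global $g_i$. The form $\eta-\sum c_i^pg_i^{pe_i-1}dg_i$ is killed by $\mathsf C$, and is therefore exact.
\end{proof}

\section{Realization of marked superpotentials}\label{sec:real}

The field $k$ is again arbitrary.

\begin{theorem}\label{thm:marked}
The Jacobi algebra of a marked superpotential $\Phi$ is geometric over $k$, with the length $\ell$ given in \eqref{eq:table}.
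\end{theorem}

All constructions in this section are symmetric in the inner blocks, so they are defined over $k$. Their geometric properties are checked over $\kb$.

\subsection{Adjoining a vertex}

Regard the letters of $\Phi$ as loops at a vertex $1$. Adjoin a vertex $0$, arrows $a:0\to1$ and $b:1\to0$ of weight $\ell-1$, and loops $w,t_0$ at $0$ of weights $2$ and $2m+1$. Write the outer block as $V(\xi)=\xi v(\xi)$, and from now on let
\[
 \Sigma_r=V(\xi)-V(w)-d\bigl(b(\xi a-aw)\bigr),
\]
a block with the four arrows $\xi,w,a,b$. We consider the superpotentials
\begin{equation}\label{eq:ext}
 \widetilde\Phi=\sum_j\Sigma_j+d\Bigl(t\sum_jx_j-t_0w\Bigr)+\Psi+H,
\end{equation}
where every word of the superpotential $H$ passes through $0$ and has weight greater than $N$. Put $\Lambda=\Jac(\widetilde\Phi)$. For every $H$,
\begin{equation}\label{eq:quot}
 \Lambda/\overline{\Lambda e_0\Lambda}=\Jac(\Phi).
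\end{equation}
The lowest weight in $\Sigma_j$ is $N-n_j$, where $n_j=2(m-m_j)+1\ge1$.

For an inner block let $T_j$ be its derivative with respect to $x_j$. For the outer block let
\[
 T_r=(\Sigma_r)_\xi-(\Sigma_r)_w=(v(\xi)-ab)+(v(w)-ba).
\]
We call the derivatives with respect to $y_j$, $a$ and $b$ \emph{auxiliary}. For each arrow $c$ of the $j$-th block, $[T_j,c]$ is a two-sided combination of the auxiliary derivatives of that block. For a simple inner block it is zero. For a double block of size $n$, \eqref{eq:P} gives
\begin{equation}\label{eq:comm1}
 [x,P_n]=-[y,P_{n-1}],\qquad[y,P_n]=yP_{n-1}x-xP_{n-1}y .
\end{equation}
For the outer block, put $\rho=\xi a-aw$ and $\rho'=b\xi-wb$. Then
\begin{equation}\label{eq:comm2}
\begin{aligned}
 {[T_r,\xi]}&=\rho b-a\rho',&[T_r,a]&=v(\xi)a-av(w),\\
 [T_r,w]&=b\rho-\rho'a,&[T_r,b]&=v(w)b-bv(\xi),
\end{aligned}
\end{equation}
and the second column is expanded using $\xi^na-aw^n=\sum_i\xi^i\rho w^{n-1-i}$ and its analogue for $b$.

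\begin{lemma}\label{lem:gr}
For the filtration by weight, $\gr\Lambda$ is a quotient of $B[t]$, where the central variable maps to $t+t_0$.
\end{lemma}
\begin{proof}
The leading terms of the derivatives of $\widetilde\Phi$ give $w=0$ and, after rescaling $b$, the relations of Lemma~\ref{lem:corner}. In $\Lambda$, modulo weight greater than $2m+1$, we have $T_j=-t$ for $j<r$ and $T_r=-t-t_0$. The auxiliary derivative of $\Sigma_j$ with respect to $c'$ has weight $N-n_j-\wt c'$. In $\Lambda$ it equals $-(\Psi+H)_{c'}$, whose weight is larger by more than $n_j$. Every term of the identity for $[T_j,c]$ has weight at least $2m_j+\wt c$. Hence $[t+t_0,c]$ has weight greater than $2m_j+n_j+\wt c=\wt t+\wt c$ in $\Lambda$.
\end{proof}

\subsection{The critical locus and its degeneration}

Let $E$ be the space of representations of the extended quiver with dimensions $1$ and $\ell$ at the vertices $0$ and $1$. It is a product $\prod_jE_j\times\mathfrak g$, where $E_j$ carries the arrows of the $j$-th block and $\mathfrak g=\mathfrak{gl}_\ell\times\mathbb A^1$ carries $\mathbf t=(t,t_0)$. The group $G=\mathrm{GL}_\ell$ acts freely on the open set $E^s$ of representations generated at $0$.

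Over $\kb$, the fibers of $\cP$ define a map $X_0\to E^s/G$. It is a closed embedding, because cycles at $0$ and determinants of paths from $0$ to $1$ generate $\bigoplus_qH^0(X_0,\cL^q)$. The algebra $B$ is a matrix algebra locally on the punctured spectrum of $R_\Delta$, and its simple modules over the origin are one-dimensional. So the image is the closure of the scheme of absolutely simple $B[t]$-modules. In particular $X_0$, $U$ and $\cP$ are defined over $k$. Let $\widetilde U\subset E^s$ be the preimage of $U$. It is smooth of dimension $\ell^2+3$.

Introduce a formal parameter $\eps$ of weight $-1$, multiply each arrow $c$ by $\eps^{\wt c}$, and take the trace of $\widetilde\Phi$. After division by $\eps^N$ we obtain a one-form, relative to $k[[\eps]]$,
\begin{equation}\label{eq:theta}
 \vartheta=\sum_j\eps^{-n_j}\vartheta_j+d\tr(\mathbf t\mu)+O(\eps),\qquad\mu=\Bigl(\sum_jx_j,\,-w\Bigr).
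\end{equation}
Here $\vartheta_j$ is a closed form on $E_j$ that is regular in $\eps$. The form $\vartheta$ is homogeneous of weight $N$ and $G$-invariant. By \eqref{eq:syz} it vanishes on vectors tangent to the orbits.

\begin{lemma}\label{lem:smoothblocks}
Near the image of $\widetilde U$, the zero scheme $\mathcal S_j$ of $\vartheta_j$ is smooth over $k[[\eps]]$. The relative dimensions of the $\mathcal S_j$ add up to $2\ell^2+2$.
\end{lemma}
\begin{proof}
A free $k[T]/(T^n)$-module of dimension $D$ has no self-extensions. So at such a point the scheme $\{T^n=0\}\subset\mathfrak{gl}_D$ coincides with the conjugacy class, which is smooth of codimension $D^2/n$. We apply this at the points described in Lemma~\ref{lem:free}.

For a simple inner block, $\mathcal S_j=\{x_j^{m_j}=0\}$ has dimension $\ell^2-\ell^2/m_j$. For a double block, \eqref{eq:P} and \eqref{eq:C} show that $\mathcal S_j$ is the intersection of $\{C^{m_j}=0\}$ with the affine space of companion matrices. As in \cite{MV}, this space is transversal to every conjugacy class: its tangent vectors have an arbitrary top block row, and the bottom block row of $[g,C]$ can be prescribed by choosing the top block row of $g$. Thus $\mathcal S_j$ is smooth of dimension $2\ell^2-4\ell^2/m_j$.

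For the outer block we have $a\ne0$. Write $v$ also for the rescaled series, which is $T^{\ell-1}$ times a unit. The equation $\xi a=aw$ makes $a$ an eigenvector. The equation $v(\xi)=ab$ then says that $\xi^{\ell-1}=0$ on the quotient by $a$, and it determines $b$. The equations $ba=v(w)$ and $b\xi=wb$ follow, as one sees by multiplying them by $a$. So $\mathcal S_r$ is smooth of dimension $\ell+1+(\ell-1)^2$. The sum is $2\ell^2+2$ in each row of \eqref{eq:table}.
\end{proof}

We remove the poles in \eqref{eq:theta} by a dilatation, or N\'eron blow-up \cite[Section~3.2]{BLR}. Restrict to the open sets on which the $\mathcal S_j$ are smooth. Locally $\mathcal S_j$ is cut out by part of a system of \'etale coordinates $z_1,z_2,\dots$. Adjoin the functions $z_i/\eps^{n_j}$ for all $j$, and complete $\eps$-adically. The result is a smooth formal scheme $\mathcal E$ over $k[[\eps]]$, which is independent of the coordinates and carries actions of $G$ and $\mathbb G_m$. Its special fiber is the normal bundle of $\mathcal S\times\mathfrak g$ in $E$, where $\mathcal S=\prod_j\mathcal S_j|_{\eps=0}$. On $\mathcal E$, the form $\vartheta$ becomes a regular section $\sigma$ of the pullback of the cotangent bundle of $E$. Let $\sigma_0$ be its reduction modulo $\eps$.

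\begin{lemma}\label{lem:morsebott}
Projection to $E$ identifies an open subscheme of the zero scheme of $\sigma_0$ with $\widetilde U$. Along this subscheme, restriction of forms identifies the cokernel of the linearization $d\sigma_0$ with $\Omega^1_{\widetilde U}$.
\end{lemma}
\begin{proof}
On a normal vector, the first sum in \eqref{eq:theta} reduces to the Hessian of $\sum_j\vartheta_j$. This Hessian is symmetric, and its kernel is the tangent space of the smooth scheme $\mathcal S$. It therefore maps the normal bundle isomorphically onto the conormal bundle. It follows that $\sigma_0$ has the same zero scheme, and its linearization the same cokernel, as the form $d\tr(\mathbf t\mu)$ on $\mathcal S\times\mathfrak g$.

On $\mathcal S$ we have $\tr x_j=0$ for $j<r$ and $\tr\xi=w$. So $\mu$ maps $\mathcal S$ to the trace-zero hyperplane $\mathfrak g_0\subset\mathfrak g$, whose annihilator is the line of scalars. We claim that $\mu:\mathcal S\to\mathfrak g_0$ is a submersion at the points coming from $\widetilde U$. Suppose that $\mathbf s\in\mathfrak g$ annihilates the image of $d\mu$. Then the covector $\tr(\mathbf s\,d\mu)$ is conormal to $\mathcal S$, so it is the Hessian applied to some tangent vector. Along that vector the auxiliary derivatives have zero variation, and each $T_j$ varies by the corresponding components of $\mathbf s$. Linearizing \eqref{eq:comm1} and \eqref{eq:comm2}, and the identity $[T_j,x_j]=0$ for simple blocks, shows that $\mathbf s$ commutes with all arrows. A representation generated by a line at $0$ has only scalar endomorphisms. This proves the claim.

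Near $\widetilde U$, the zero scheme of $d\tr(\mathbf t\mu)$ is therefore the product of $\mu^{-1}(0)$ with the line of scalars. It is smooth of dimension $(2\ell^2+2)-\ell^2+1=\ell^2+3$, so $\widetilde U$ is open in it. The cokernel of a symmetric Hessian is dual to its kernel, which gives the last assertion.
\end{proof}

\subsection{Cancelling the obstructions}

Let $\mathcal Z$ be the open part of the zero scheme of $\sigma$ with special fiber $\widetilde U$.

\begin{proposition}\label{prop:flat}
The term $H$ in \eqref{eq:ext} can be chosen over $k$ so that $\mathcal Z$ is smooth over $k[[\eps]]$.
\end{proposition}
\begin{proof}
Start with $H=0$, and suppose inductively that $\mathcal Z$ is smooth modulo $\eps^n$, where $n\ge1$. Over an affine open set $W\subset\widetilde U$, trivialize $\mathcal Z$ modulo $\eps^n$, and extend its embedding to a morphism $\iota:W[[\eps]]\to\mathcal E$. The section $\iota^*\sigma$ is divisible by $\eps^n$. Changing $\iota$ changes its leading coefficient by an arbitrary element of the image of $d\sigma_0$. We thus obtain a canonical section $o$ of $\coker d\sigma_0$. If $o=0$, we can choose $\iota$ to factor through $\mathcal Z$ modulo $\eps^{n+1}$. The resulting map has flat source and is an isomorphism onto $W$ modulo $\eps$, so $\mathcal Z$ is smooth modulo $\eps^{n+1}$.

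By Lemma~\ref{lem:morsebott}, $o$ is a one-form on $\widetilde U$. Locally it is the coefficient of $\eps^n$ in the pulled-back form $\iota^*\vartheta$. Being canonical, it is defined over $k$ and is homogeneous of weight $N+n$. Over an open set of $U$ on which $\cN$ is trivial, we may take $\iota$ to be $G$-equivariant. Since $\vartheta$ is invariant and vanishes along the orbits, $o$ descends to $U$.

The form $o$ is a power form over $\kb$. Indeed, on a local section of $\widetilde U\to U$, the map $\iota$ assigns to each arrow a matrix whose entries are series $\sum_ig_i\eps^i$ with regular coefficients. Treat the $g_i$ as noncommuting variables. By (S2), each coefficient of $\eps$ in the resulting trace is a superpotential, and it has finitely many terms. By (S1), it is a combination of forms $g^{e-1}dg$.

Lemma~\ref{lem:power} now gives $o=\sum c_ig_i^{e_i-1}dg_i$ with $g_i$ in the maximal ideal of $R_\Delta[t]=e_0B[t]e_0$. Lift each $g_i$ to a combination $\widetilde g_i$ of cycles at $0$, and put $h=\sum c_i\widetilde g_i^{\,e_i-1}d\widetilde g_i$. Since the vertex $0$ has dimension one, $\tr h$ restricts to $o$. The map $h\mapsto\tr h|_{\widetilde U}$ is linear, graded and defined over $k$. So we may choose $h$ over $k$ and homogeneous of weight $N+n$, still with all its words passing through $0$.

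Replacing $H$ by $H-h$ changes $\sigma$ by $-\eps^n\tr h$. This preserves $\mathcal Z$ modulo $\eps^n$ and cancels $o$. The weights of the corrections tend to infinity, so their sum converges.
\end{proof}

\subsection{The contraction}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
Fix $H$ as in Proposition~\ref{prop:flat}. The quotient $\mathcal U=\mathcal Z/G$ is a flat $\mathbb G_m$-equivariant formal deformation of $U$. It carries a bundle $\cP=\cO\oplus\cN$, on which the endomorphisms $\eps^{\wt c}c$ satisfy the relations of $\Lambda$. Put $\cL=\det\cN$. For $\mathcal F=\mathcal End\,\cP$ or $\cL^q$, let $\Gamma(\mathcal F)$ be the direct sum of the weight spaces of $H^0(\mathcal U,\mathcal F)$. It has no $\eps$-torsion and is $\eps$-adically complete in each weight. By flatness and normality,
\[
 \Gamma(\mathcal F)/\eps\subset H^0(U,\mathcal F)=H^0(X_0,\mathcal F).
\]

\noindent\emph{(i) The algebra and the target.}
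Let $F^j\Lambda$ be the part of weight at least $j$. The Rees algebra $\bigoplus_{j\in\mathbb Z}F^j\Lambda$ maps to $\Gamma(\mathcal End\,\cP)$, by sending $f\in F^j\Lambda$ to $\eps^{-j}f(\eps^{\wt c}c)$. By Lemma~\ref{lem:corner}, the composite
\[
 B[t]\twoheadrightarrow\gr\Lambda\longrightarrow\Gamma(\mathcal End\,\cP)/\eps\hookrightarrow\End_{X_0}(\cP)
\]
is an isomorphism. Hence $\gr\Lambda=B[t]$, and the Rees algebra equals $\Gamma(\mathcal End\,\cP)$. In particular $R=e_0\Lambda e_0$ is commutative, with Rees algebra $\mathcal R=\Gamma(\cO)$, and $\Lambda$ is a finite $R$-algebra. Over $\kb$ we have $\gr R=R_\Delta[t]$. So $R$ is a complete local hypersurface domain of dimension three, and $R/(t_0)$ is defined by $f_\Delta$ plus terms of higher weight. Rescaling the variables exhibits this singularity as a deformation of $R_\Delta$. It is therefore a rational double point \cite{Art,GK}.

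\smallskip\noindent\emph{(ii) The morphism.}
Cycles at $0$ and determinants of paths lift to $\mathcal U$. Hence $\bigoplus_q\Gamma(\cL^q)$ reduces modulo $\eps$ to the whole ring $\bigoplus_qH^0(X_0,\cL^q)$. It follows that
\[
 \mathcal X=\Proj\bigoplus_q\Gamma(\cL^q)
\]
is integral, projective over $\mathcal R$, and flat over $k[\eps]$, with fiber $X_0$ at $\eps=0$. Choose finitely many paths generating $e_1\Lambda e_0$ over $R$. Their maximal minors generate the homogeneous coordinate ring and satisfy the Pl\"ucker relations. They define a map from $\mathcal X$ to a Grassmannian, which extends $\cN$ to a globally generated bundle on $\mathcal X$ with ample determinant.

The noetherian graded ring $\mathcal R$ has a unique maximal homogeneous ideal, and this ideal contains $\eps$. So Nakayama's lemma applies to finite graded modules, and every nonempty invariant closed subset of $\mathcal X$ meets $X_0$. This has three consequences. First, the fibers of $\mathcal X\to\Spec\mathcal R$ have dimension at most one, and the generic fiber is finite. Second, $H^1(\mathcal X,\mathcal End\,\cP)=0$; restriction from $\End_{\mathcal X}(\cP)$ to $\Gamma(\mathcal End\,\cP)$ is then bijective, because it is so modulo $\eps$. Third, the dualizing sheaf of $\mathcal X$ is invertible with vanishing $H^1$, so the homogeneous generator of $\omega_{X_0}$ lifts to a generator of it.

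Set $\eps=1$. We obtain a projective birational morphism $\pi:X\to\Spec R$ with fibers of dimension at most one, such that
\[
 \mathbf R\pi_*\cO_X=\cO,\qquad\omega_X\cong\cO_X,\qquad\End_X(\cP)=\Lambda,\qquad H^1(X,\mathcal End\,\cP)=0 .
\]
Grothendieck duality shows that $\pi$ is crepant and that $\Lambda$ is a maximal Cohen--Macaulay $R$-module.

\smallskip\noindent\emph{(iii) The closed fiber.}
The construction commutes with completed extension of scalars, and we pass to $\kb$. The bundle $\cP$ is globally generated, has ample determinant, contains $\cO_X$ as a summand, and satisfies $H^1(\cP^\vee)=0$. By \cite[Section~3.2]{VdB} it is a projective generator of the category of perverse coherent sheaves, and hence a tilting bundle. The indecomposable summands of such a generator are $\cO_X$ and one bundle for each component of the reduced closed fiber, and these components are projective lines \cite[Sections~3.4--3.5]{VdB}. Since $\Lambda$ is basic with two simple modules, there is one component and $\cP$ is the basic tilting bundle. The component is the support of the sheaf corresponding to the simple module at $1$, so it is defined over $k$. It carries the line bundle $\cL$ of degree one and is therefore $\mathbb P^1_k$. The ideal $\Lambda e_0\Lambda$ is a finite $R$-module and so is closed. Thus \eqref{eq:quot} gives $\Acon(\pi)\cong\Jac(\Phi)$.

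\smallskip\noindent\emph{(iv) Regularity.}
Write $\widetilde\Phi=\sum c\,\widetilde\Phi_{cc'}\,c'$. For a vertex $i$, the arrows and the matrix $(\widetilde\Phi_{cc'})$ give the usual complex of projective $\Lambda$-modules
\[
 0\longrightarrow K_3\longrightarrow K_2\longrightarrow K_1\longrightarrow K_0\longrightarrow S_i\longrightarrow0 .
\]
Here $K_0$ and $K_3$ are the projective module at $i$, and $K_1$ and $K_2$ are indexed by the arrows at $i$ in the two directions. It is a complex by rotation invariance, and it is exact at $K_1$ and $K_0$ by the presentation of $\Lambda$. Since the quiver is symmetric, $K_1\cong K_2$.

Localize at a nonmaximal prime of $R$. There $K_2\to K_1\to K_0\to0$ is exact, so the kernel of $K_2\to K_1$ is projective and has the same $R$-rank as $K_3$. The map $K_3\to K_2$ is dual to the presentation of the simple module on the other side, so it is split injective. The localized complex is therefore exact. Thus the homology has finite length, while all $K_j$ have depth three. By the acyclicity lemma \cite[Lemme~I.1.8]{PS} the complex is exact, and $\Lambda$ has finite global dimension. By the tilting equivalence every coherent sheaf on $X$ is perfect, so $X$ is regular.
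\end{proof}

\section{Growth exclusions}\label{sec:growth}

Growth is unaffected by extension of the ground field, so we assume that $k$ is infinite. The dimension of $\Jac(\Phi)/J^n$ is the corank of a finite matrix whose entries are linear in the coefficients of $\Phi$. It can therefore only increase under specialization.

\subsection{Six sources of cubic growth}

\begin{lemma}\label{lem:three}
Let $g_1,g_2,g_3\in\mathbb Z/q$ have sum zero. Consider the quiver with vertices $i\in\mathbb Z/q$ and arrows $x_i,y_i,z_i$ from $i$ to $i+g_1$, $i+g_2$, $i+g_3$, of positive integer weights $w_1,w_2,w_3$. If all words of $\Phi$ have weight at least $w_1+w_2+w_3$, then $\Jac(\Phi)$ has at least cubic growth.
\end{lemma}
\begin{proof}
Put $x=\sum x_i$, $y=\sum y_i$, $z=\sum z_i$, and work modulo paths of weight at least $n$. Let $\Theta$ be the universal superpotential of weight at least $w_1+w_2+w_3$. Only finitely many of its coefficients matter, and we regard them as formal parameters. The derivatives of $d(xyz-xzy)+\Theta$ give the rules
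\[
 zy\mapsto yz+\Theta_x,\qquad zx\mapsto xz-\Theta_y,\qquad yx\mapsto xy+\Theta_z .
\]
No rule lowers the weight, and each new term has fewer inversions or a higher degree in the parameters. So reduction terminates modulo any power of the parameter ideal. The only overlap is $zyx$, and \eqref{eq:syz} expresses the difference of its two reductions through relations with smaller leading terms. By the diamond lemma \cite{Ber}, the quotient is free over the power series ring in the parameters. A basis is given by the paths $x^iy^jz^l$ of weight less than $n$, starting at any vertex.

All minors of the relation matrix beyond the corresponding rank vanish as power series, and hence as polynomials. The number of these paths is thus a lower bound at every value of the parameters. Since $J^n$ consists of elements of weight at least $n$, it also bounds $\dim\Jac(\Phi)/J^n$ from below.
\end{proof}

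Let $K_q$ be the quiver with $q$ vertices and one arrow for each ordered pair of vertices, loops included.

\begin{corollary}\label{cor:six}
The Jacobi algebra has at least cubic growth in the following cases:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item three loops, or $K_3$, with $\Phi\in\mathfrak m^3$;
\item two loops, or $K_2$, or the double of a four-cycle, with $\Phi\in\mathfrak m^4$;
\item two loops of weights $2,1$, with $\Phi$ of weight at least six.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), use weights $(1,1,1)$, with $q=1$, or with $q=3$ and $g=(0,1,2)$. For (b) and (c), apply the lemma to $\Phi+z^2$, which has the same Jacobi algebra. In (b) the weights are $(1,1,2)$, with $q=1$, or $q=2$ and $g=(0,1,1)$, or $q=4$ and $g=(1,-1,0)$. In (c) take $q=1$ and weights $(2,1,3)$.
\end{proof}

Suppose that no arrow of a subquiver $Q'$ occurs in the quadratic part of $\Phi\in\mathfrak m^2$, and that the other arrows form a symmetric quiver. We may add a generic quadratic superpotential in those other arrows and apply Lemma~\ref{lem:split}. We call this \emph{reduction to $Q'$}. By specialization, if the reduction has at least cubic growth, then so does $\Jac(\Phi)$.

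\subsection{Separating the eigenvalues of one variable}

Let $\Phi\in k\ncs{u,v}$ be a superpotential, and let $\Phi^s$ be a superpotential over $k[[s]]$ that reduces to $\Phi$ at $s=0$. Choose distinct $\lambda_1,\dots,\lambda_q\in k$, and put $f(T)=\prod_i(T-s\lambda_i)$. Take the quiver $K_q$, with arrows $u_{ij}$, and add a loop $\eta_i$ at each vertex. The substitution
\[
 u\mapsto\sum_{i,j}u_{ij},\qquad v\mapsto\sum_i(s\lambda_ie_i+\eta_i)
\]
converges $s$-adically. It gives a superpotential $\Phi^\sharp$ on this quiver over $k((s))$. The derivatives of $\Phi^\sharp$ are all the matrix blocks of $\Phi^s_u$ and the diagonal blocks of $\Phi^s_v$.

\begin{lemma}\label{lem:transfer}
If $\Phi^\sharp$ has no linear term and $D=\Jac(\Phi^\sharp)$ has at least cubic growth, then so does $\Jac(\Phi)$.
\end{lemma}
\begin{proof}
In $D$ we have $\Phi^s_u=0$, and so $[v,\Phi^s_v]=0$ by \eqref{eq:syz}. Commutation with $v$ is invertible on each off-diagonal block, because $\lambda_i\ne\lambda_j$. Hence $\Phi^s_v=0$ as well. Let $D_n$ be the quotient of $D$ by the $n$-th power of its radical, and let $L$ be the image of $k[[s]]\ncs{u,v}$ in $D_n$. The idempotents $e_i$ are polynomials in $v$ over $k((s))$, so $L$ spans $D_n$. The ideal $I=(u,f(v))$ satisfies $I^n=0$ in $L$. So $L$ is finite over $k[[s]]$, and is free of rank $\dim D_n$. Modulo $s$ we have $I\supset\mathfrak m^q$. Thus $L/sL$ is a quotient of $\Jac(\Phi)/J^{qn}$, which therefore has dimension at least $\dim D_n$.
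\end{proof}

\begin{proposition}\label{prop:excl}
In each of the cases \textup{(X1)--(X5)}, the Jacobi algebra has at least cubic growth.
\end{proposition}
\begin{proof}
Cases (X1) and (X2) are covered by Corollary~\ref{cor:six}. For the others, encode a superpotential by commutative series. Let $F_0(v)=\Phi_v(0,v)$. For $j\ge1$, let $F_j(v_1,\dots,v_j)$ be the series in which the coefficient of $v_1^{i_1}\cdots v_j^{i_j}$ is that of $uv^{i_1}\cdots uv^{i_j}$ in $\Phi$. The $F_j$ are arbitrary cyclically invariant series. If $F_j^s$ are the series of $\Phi^s$, then the coefficients in $\Phi^\sharp$ of
\[
 \eta_i,\qquad\eta_iu_{ii},\qquad\text{a cycle of arrows $u$ through }i_1,\dots,i_j
\]
are $F_0^s(s\lambda_i)$, $(F_1^s)'(s\lambda_i)$ and $F_j^s(s\lambda_{i_1},\dots,s\lambda_{i_j})$.

\smallskip\noindent\emph{Cases \textup{(X4)} and \textup{(X5)}.}
Take $(u,v)=(x,y)$ and $(q,h)=(3,3)$ in (X4). Take $(u,v)=(y,x)$ and $(q,h)=(2,4)$ in (X5). In both cases,
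\[
 F_0\in(v^q),\qquad F_1\in(v_1^{2q}),\qquad F_j\in(v_1^q,\dots,v_j^q)\quad\text{for }2\le j<h .
\]
Subtract from these series their remainders modulo $f$, modulo $f^2$, and modulo $(f(v_1),\dots,f(v_j))$, respectively. The remainders are cyclically invariant polynomials that vanish at $s=0$, so this defines a deformation $\Phi^s$. Then $\Phi^\sharp$ has no linear terms, no terms $\eta_iu_{ii}$, and no cycles of length less than $h$ in the arrows $u_{ij}$. Its reduction to $K_q$ has order at least $h$. Corollary~\ref{cor:six} and Lemma~\ref{lem:transfer} apply.

\smallskip\noindent\emph{Case \textup{(X3)}.}
Take $(u,v)=(x,y)$ and $q=4$, with $\lambda_1+\lambda_2\ne\lambda_3+\lambda_4$. The series $F_0$ and $F_1$ have order at least four, and we subtract their remainders modulo $f$. The series $F_2$ has order at least three. On the four points of $\{\lambda_1,\lambda_2\}\times\{\lambda_3,\lambda_4\}$, the function $v_1^2+v_2^2$ differs from $(\lambda_1+\lambda_2)v_1+(\lambda_3+\lambda_4)v_2$ by a constant. So the symmetric polynomials
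\[
 1,\qquad v_1+v_2,\qquad v_1v_2,\qquad v_1^2+v_2^2
\]
form a basis of the functions on these points. Some combination of them therefore agrees with $F_2$ at the points $(s\lambda_i,s\lambda_j)$ with $i\le2<j$. Its coefficients are divisible by $s$, because the prescribed values are divisible by $s^3$. Subtract this combination from $F_2$.

Now $\Phi^\sharp$ has no linear terms, and the arrows between $\{1,2\}$ and $\{3,4\}$ do not occur in its quadratic part. These arrows form the double of a four-cycle. That quiver has no cycles of length three, so the reduction to it has order at least four. Corollary~\ref{cor:six} and Lemma~\ref{lem:transfer} apply again.
\end{proof}

\section{Proof of the realization theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quadratic part of $\Phi$ is a symmetric tensor. After a linear change of variables, it is nondegenerate in some of the variables and does not involve the rest. By Lemma~\ref{lem:split} we may therefore assume $\Phi\in\mathfrak m^3$. Let $d$ be the number of remaining variables.

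If $d\ge3$, reduction to three loops and Corollary~\ref{cor:six} give at least cubic growth. If $d=2$, apply Proposition~\ref{prop:normal}. Either $A$ is geometric over $k$ by Theorem~\ref{thm:marked}, or it has at least cubic growth by Proposition~\ref{prop:excl}.

If $d\le1$, then $A=k[[y]]/(f)$, where $f$ is zero or a positive power of $y$. We use the classical model
\[
 R=k[[u,v,x,y]]/(uv-x(x+f)),
\]
and let $X$ be the blow-up of the ideal $M=(u,x)$. Its two charts have equations $sv=x+f$ and $v=s'(s'u+f)$, so $X$ is regular over $k$ and over $\kb$. The morphism is crepant, its closed fiber is $\mathbb P^1_k$, and $R/(y)$ is an $A_1$ singularity. The contraction algebra is the quotient of $\End_R(M)=R$ by the trace ideal $(u,v,x,x+f)$, which is $A$.

It remains to determine the growth of a geometric algebra $A=\Acon(\pi)$. It is a finite $R$-module. It vanishes at a prime of $R$ exactly when $\cN$ is trivial over the corresponding local ring. Since $\det\cN$ is ample, this happens exactly when $\pi$ is an isomorphism there. As $R$ is normal, the support of $A$ has dimension at most one. If the support is the closed point, then $A$ is finite-dimensional and $\pi$ contracts only the closed fiber. Otherwise $\pi$ contracts a divisor to a curve. In that case $\Jdim A=1$, because $J^c\subset\mathfrak m_RA\subset J$ for some $c$. In particular, alternatives (a) and (b) exclude each other.
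\end{proof}

\begin{thebibliography}{DWZ}\small
\bibitem[Art]{Art} M.~Artin, Coverings of the rational double points in characteristic $p$, in \emph{Complex Analysis and Algebraic Geometry}, Iwanami Shoten, 1977, 11--22.
\bibitem[Ber]{Ber} G.~Bergman, The diamond lemma for ring theory, \emph{Adv. Math.} 29 (1978), 178--218.
\bibitem[Bi]{Bi} S.~Bi, On the Type E case of the Brown--Wemyss realization conjecture, arXiv:2611.25467.
\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron Models}, Springer, 1990.
\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.
\bibitem[BW1]{BW1} G.~Brown and M.~Wemyss, Local normal forms of noncommutative functions, arXiv:2111.05900.
\bibitem[BW2]{BW2} G.~Brown and M.~Wemyss, The classification of smooth 3-fold flops, arXiv:2610.31073.
\bibitem[CKV]{CKV} F.~Cachazo, S.~Katz and C.~Vafa, Geometric transitions and $\mathcal N=1$ quiver theories, arXiv:hep-th/0108120.
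\bibitem[DWZ]{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, Quivers with potentials and their representations I, \emph{Selecta Math.} 14 (2008), 59--119.
\bibitem[DW]{DW} W.~Donovan and M.~Wemyss, Noncommutative deformations and flops, \emph{Duke Math. J.} 165 (2016), 1397--1474.
\bibitem[GK]{GK} G.-M.~Greuel and H.~Kr\"oning, Simple singularities in positive characteristic, \emph{Math. Z.} 203 (1990), 339--354.
\bibitem[IS]{IS} N.~Iyudu and S.~Shkarin, Golod--Shafarevich--Vinberg type theorems and finiteness conditions for potential algebras, arXiv:2201.04479.
\bibitem[Kar1]{Kar1} J.~Karmazyn, The length classification of threefold flops via noncommutative algebras, arXiv:1709.02720.
\bibitem[Kar2]{Kar2} J.~Karmazyn, Quiver GIT for varieties with tilting bundles, arXiv:1407.5005.
\bibitem[Lip]{Lip} J.~Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, \emph{Publ. Math. IH\'ES} 36 (1969), 195--279.
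\bibitem[MV]{MV} I.~Mirkovi\'c and M.~Vybornov, On quiver varieties and affine Grassmannians of type A, \emph{C. R. Math. Acad. Sci. Paris} 336 (2003), 207--212.
\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, Dimension projective finie et cohomologie locale, \emph{Publ. Math. IH\'ES} 42 (1973), 47--119.
\bibitem[VdB]{VdB} M.~Van den Bergh, Three-dimensional flops and noncommutative rings, \emph{Duke Math. J.} 122 (2004), 423--455.
\end{thebibliography}
\end{document}
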